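\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tO}{\tilde O}
\newcommand{\cR}{\mathcal R}
\newcommand{\prob}{P_m||\sum_jw_jU_j}

\title{Beating the Exponent $m+1$ for Weighted Tardy Jobs\\ on Parallel Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of minimizing the total weight of tardy jobs on a constant number $m$ of identical machines ($\prob$). Jansen, Schumacher, and Wambsganz recently solved it in time $\tO(n+d_{\max}^{m+1})$, where $n$ is the number of jobs and $d_{\max}$ the largest due date. They left open whether the exponent $m+1$ is optimal for $m\ge2$. We show that it is not: for every $m\geq 2$ there is an $\varepsilon_m>0$ and a deterministic algorithm with running time $\tO(n+d_{\max}^{m+1-\varepsilon_m})$. The algorithm combines new structural results on optimal schedules with the thin matrix products of Alman and Vassilevska Williams. We also explain why such a tool is needed. Any exponent below $m+1$ gives a polynomial speedup for maximum-weight clique, and on two machines the problem is at least as hard as maximum-weight triangle.
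\end{abstract}

\section{Introduction}
In the problem $\prob$, a constant number $m$ of identical machines has to process $n$ jobs without preemption. Job $j$ has a processing time $p_j$, a weight $w_j$, and a due date $d_j\ge p_j$, all positive integers. It is \emph{on time} if its completion time $C_j$ is at most $d_j$, and \emph{tardy} otherwise. We want to minimize the weight of the tardy jobs or, equivalently, to maximize the weight of the on-time jobs. With one machine and one due date this is the knapsack problem.

The dynamic program of Lawler and Moore~\cite{LM} goes through the jobs in earliest-due-date (EDD) order and keeps the best weight for each vector of machine loads. It takes $O(nd_{\max}^m)$ time. Jansen, Schumacher, and Wambsganz~\cite{JSW} showed that only $\tO(d_{\max}^2)$ pairs of a job and a completion time are relevant, which gives the running time $\tO(n+d_{\max}^{m+1})$. For $m\ge2$ they left open whether this exponent can be lowered. We show that it can.

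Throughout, $\tO$ hides factors polylogarithmic in $n$, $d_{\max}$, and the largest weight. All constants may depend on $m$.

\begin{theorem}\label{thm:main}
For every $m\ge2$ there is an $\varepsilon_m>0$ such that the optimal value of $\prob$ can be computed deterministically in $\tO(n+d_{\max}^{m+1-\varepsilon_m})$ time and $\tO(n+d_{\max}^m)$ space. With additional space, an optimal schedule can be found in the same time.
\end{theorem}

The saving is polynomial but very small: our proof only gives $\varepsilon_m\ge\exp(-m^{O(m)})$. It uses the technique with which Alman and Vassilevska Williams~\cite{AV} recently refuted the APSP hypothesis. Our second result shows that any polynomial saving requires an advance of this kind.

\begin{theorem}\label{thm:lower}
Let $m\ge2$ and $c\ge2$, and suppose that $\prob$ can be solved in time $\tO(n+d_{\max}^c)$. Consider $N$-vertex graphs with polynomially bounded integer edge weights. For every fixed $h$, the maximum weight of a clique on $(m+1)h$ vertices can be computed in time $\tO(N^{c(h+1)})$. If $m=2$, the maximum weight of a triangle can be computed in time $\tO(N^c)$.
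\end{theorem}

For $c<m+1$ and large $h$ this beats exhaustive search by a polynomial factor. The reduction is combinatorial, so under the combinatorial $k$-clique hypothesis~\cite{ABV} the exponent of~\cite{JSW} is optimal among combinatorial algorithms.

A fast $(\max,+)$ product does not speed up the Lawler--Moore algorithm by itself. That algorithm performs a long sequence of sparse updates, and their order enforces both the due dates and the rule that no job is used twice. We regroup the updates in three steps.
\begin{enumerate}
\item For any $b$ we compute $\tO(d_{\max}/b)$ \emph{greedy} jobs, which are few enough to be handled one by one. Among the other jobs of processing time about $q$, an optimal schedule uses only $\tO(b^3)$ per due-date interval of length $q$. Such jobs can be added together by a few dense products.
\item Adding them together amounts to rounding their due dates down. We cut time into windows and show that the rounding is harmless for all but $2m$ jobs per window, up to the moment when some machine load reaches the window. From then on, few load vectors remain.
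\item We guess small classes of jobs that isolate the $2m$ exceptions, and insert the exceptions by thin products. A pigeonhole argument gives a value of $b$ for which the guessing costs less than the first step saves.
\end{enumerate}

\subsection{Related Work}
Under the SETH there is no algorithm with running time $2^{o(n)}d_{\max}^{m-\varepsilon}$~\cite{BDW}. Let $P$ be the total and $p_{\max}$ the largest processing time. Building on~\cite{KPR}, Bringmann, Hermelin, Koana, and Shabtay~\cite{BHKS} solve $\prob$ in time $O(nPp_{\max}^{2m-2})$ by swapping job sets of equal total length between machines. The case $w_j=p_j$ can be solved in time $\tO(n+P^m)$~\cite{FW}. Neither bound improves on~\cite{JSW} in terms of $n$ and $d_{\max}$. On one machine, Hermelin, Molter, and Shabtay~\cite{HMS} use $(\max,+)$ convolutions when there are few distinct due dates.

The results of~\cite{AV}, sharpened for example in~\cite{Maj}, give a truly subquadratic algorithm for knapsack through the reduction of~\cite{CMWW}. That reduction relies on all items having the same due date.

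Several of our tools are adapted from earlier work. Lemma~\ref{lem:cand} is a multi-scale version of the exchange argument of~\cite{JSW}. Lemma~\ref{lem:sparse} carries the proximity arguments for knapsack~\cite{CLMZ,Bri24,Jin} over to due dates and several machines. Lemma~\ref{lem:query} is the data structure of~\cite{AV} with different parameters. Lemma~\ref{lem:batch} uses color coding as in~\cite{Bri17,CMWW} and concave convolution as in~\cite{AT}.

\paragraph{Organization of the Paper}
Section~\ref{sec:structure} contains the structural results. Section~\ref{sec:algorithm} proves Theorem~\ref{thm:main} and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Section~\ref{sec:conclusion} lists what remains open.

\section{Structure of an Optimal Schedule}\label{sec:structure}
Let $D$ be the least power of two with $D\ge d_{\max}$. We call $p_j$ the \emph{size} of $j$, and write $p(X)$ and $w(X)$ for the total size and weight of a job set $X$. A \emph{schedule of $X$} runs all jobs of $X$ on time and without idle time. The set $X$ is \emph{feasible} if it has a schedule.

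Job $i$ is \emph{better} than job $j$ if $(w_i/p_i,i)$ is lexicographically larger than $(w_j/p_j,j)$. Fix a feasible set $S$ that lexicographically maximizes $(w(S),\sum_{j\in S}jp_j)$. For small $\xi>0$, the set $S$ is optimal for the weights $w_j+\xi jp_j$, and a better job has a strictly larger ratio of this weight to its size. This gives the following rule.
\begin{quote}
\textbf{Exchange rule.} Let $X\subseteq S$ and $Y\cap S=\emptyset$ with $p(X)=p(Y)>0$. If every job of $Y$ is better than every job of $X$, then $(S\setminus X)\cup Y$ is infeasible.
\end{quote}

A \emph{block} is an interval $I=(\alpha,\alpha+L]\subseteq(0,D]$ whose length $|I|=L$ is a power of two dividing $\alpha$. For every size $p$, take the $\lfloor m(3L/p+1)\rfloor$ best jobs of size $p$ with due date in $I$, or all of them if there are fewer. Let $K(I)$ be the set of all jobs taken. A pair $(j,C)$ is \emph{admissible} if there is a block $I$ with $j\in K(I)$ and $0\le d_j-C<2|I|$.

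\begin{lemma}\label{lem:cand}
In every schedule of $S$, all pairs $(j,C_j)$ are admissible. For every $p\geq 1$, there are $\tO(Dp)$ admissible pairs $(j,C)$ with $p_j\le p$ and $d_j-C\le p$.
\end{lemma}
\begin{proof}
Take a schedule of $S$ in which $j$ completes as early as possible, say at time $C$. Let $L$ be the power of two with $L\le d_j-C+1<2L$, and let $I$ be the block of length $L$ containing $d_j$. All due dates in $I$ lie in $[C,C+3L]$.

A better job $i$ with $p_i=p_j$ and $d_i\in I$ could take the place of $j$, so $i\in S$ by the exchange rule. It does not complete before $C$, since otherwise we could swap $i$ and $j$. Thus $j$ and all such jobs $i$ complete in $[C,C+3L]$. There are at most $m(3L/p_j+1)$ of them, so $j\in K(I)$. By the choice of $C$, every schedule of $S$ has $d_j-C_j<2L$.

For fixed $L$, the sets $K(I)$ contain $\tO(D+Dp/L)$ jobs of size at most $p$. Each contributes at most $\min\{2L,p+1\}$ of the pairs in question. Summing over $L$ gives $\tO(Dp)$.
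\end{proof}

We discard all jobs that lie in no set $K(I)$. Then $\tO(Dp)$ jobs have size at most $p$, and there are $\tO(D^2)$ admissible pairs in total.

\subsection{Few Jobs Are Not Greedy}
We need a criterion for two job sets to have a common subset sum. It rests on Kneser's theorem (see~\cite[Chapter~4]{Nat}): if $V$ is a nonempty subset of a finite abelian group and $H$ is the stabilizer of the $k$-fold sumset $kV$, then $|kV|\ge k|V+H|-(k-1)|H|$.

\begin{lemma}\label{lem:sums}
Let $q,\beta\ge1$ be integers and let $X,A$ be multisets of integers in $(q,2q]$. Suppose that $|X|\ge16\beta^2$ and that at least $q/\beta$ values occur at least $32\beta^2$ times each in $A$. Then $X$ and $A$ have nonempty submultisets of equal sum.
\end{lemma}
\begin{proof}
Call these values frequent, let $a$ be one of them, and let $V\subseteq\mathbb Z_a$ be their set of residues. Then $0\in V$ and $|V|\ge a/(2\beta)$. Put $k=4\beta$ and let $H$ be the stabilizer of $kV$. If $V\not\subseteq H$, then $|V+H|\ge2|H|$, and Kneser's theorem gives $|kV|>k|V|/2\ge a$, which is impossible. Hence $kV=H=g\mathbb Z_a$ for a divisor $g\le2\beta$ of $a$.

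Take $2k$ disjoint groups of $g$ elements of $X$. Each group has a nonempty subset whose sum is divisible by $g$. The union of these subsets has a sum $z$ with $g\mid z$ and $2kq<z\le32\beta^2q$. Some $k$ frequent values, with repetitions, have a sum congruent to $z$ modulo $a$. This sum is at most $2kq$, so adding copies of $a$ gives exactly $z$. Fewer than $z/q\le32\beta^2$ terms are used, so $A$ contains them all.
\end{proof}

Let $b$ be a power of two. For every block $I$ and every power of two $q$ with $b\le q\le|I|$, select the $8m|I|/b$ best jobs of $K(I)$ with size in $(q,2q]$, or all of them if there are fewer. The \emph{greedy set} $G_b$ consists of all selected jobs. We have $|G_b|=\tO(D/b)$, and $G_b$ shrinks as $b$ grows. The sets $K(I)$ and $G_b$ can be computed by sorting in time $\tO(n+D)$.

\begin{lemma}\label{lem:sparse}
There is a number $h_b=O(b^3\log^2D)$ with the following property. Let $B=(\alpha,\alpha+\lambda]$ be a block, and let $X\subseteq S\setminus G_b$ consist of jobs with due date in $B$ and size greater than $b$. Then $|X|\le h_b$ if
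\begin{itemize}
\item[(a)] all sizes in $X$ exceed $\lambda$, or
\item[(b)] some schedule of $S$ completes all of $X$ by time $\alpha-\lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
It suffices to prove $|X|=O(b^3\log D)$ when all sizes lie in $(q,2q]$ for a power of two $q\ge b$. In case~(a) we then have $\lambda\le q$.

Choose a schedule of $S$ that minimizes $\sum_{j\in X}C_j$. In case~(b), minimize only over schedules that complete $X$ by $\alpha-\lambda$. Jobs of $X$ that have equal size and complete by $\alpha$ can be permuted freely. We may therefore assume that among these, a better job never completes before a worse one.

Put $\beta=4mb$ and let $L_0$ be the least power of two with $L_0\geq32\beta^2bq$. All of $X$ completes by $\alpha+q$, so only $O(b^3)$ jobs of $X$ complete after $\alpha-L_0$. Fix a machine and a power of two $L\ge L_0$. Let $X'$ be the set of jobs of $X$ that complete on this machine in $(\alpha-2L,\alpha-L]$. It remains to show $|X'|<16\beta^2$. Suppose not. In both cases $\lambda\le L\le D$, so there is a block $I\supseteq B$ of length $L$, and $I\subseteq(\alpha-L,\alpha+L]$.

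We first show $X'\subseteq K(I)$. Let $j\in X'$, and let $i$ be a better job with $p_i=p_j$ and $d_i\in I$. It could take the place of $j$, so $i\in S$. Moreover $C_i\ge C_j$. For $i\in X$ this is our assumption, and for $i\notin X$ a swap would otherwise decrease the sum. So $j$ and all such $i$ complete in $(\alpha-2L,\alpha+L]$, which gives $j\in K(I)$.

Since $X'$ avoids $G_b$, exactly $8mL/b$ jobs were selected for $(I,q)$, and they are better than all jobs of $X'$. At most $m(3L/q+1)\le4mL/b$ of them belong to $S$ and complete after $\alpha-2L$. Each of the others is either outside $S$ or completes by $\alpha-2L$ on one of the $m$ machines. One of these $m+1$ groups, call it $A$, has at least $2L/b$ jobs.

Sizes that occur fewer than $L/(bq)$ times in $A$ account for fewer than $L/b$ jobs. No size occurs more than $4mL/q$ times, because $A\subseteq K(I)$. So at least $q/\beta$ sizes occur at least $L/(bq)\ge32\beta^2$ times. Lemma~\ref{lem:sums} gives nonempty sets $X''\subseteq X'$ and $Y\subseteq A$ with $p(X'')=p(Y)$.

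Remove $X''$, close the gaps, and insert $Y$ so that it ends where the last job of $X''$ ended. Then $Y$ completes by $\alpha-L$ and is on time, and no other job is delayed. If $A$ is outside $S$, this contradicts the exchange rule. Otherwise we simultaneously put $X''$ in the old place of $Y$ in the same way. Now $X''$ completes by $\alpha-2L$, and only jobs of $Y\subseteq G_b$ are delayed. This decreases $\sum_{j\in X}C_j$, a contradiction.
\end{proof}

\subsection{Rounding the Due Dates}
Let $\Lambda\le\ell\le D$ be powers of two, to be chosen later. A \emph{window} is a block of length $\ell$. A job is \emph{short} if $p_j\le\Lambda$ and \emph{long} otherwise. The \emph{home} of a long job $j$ is the longest block that contains $d_j$ and has length at most $\ell$ and less than $p_j$. It has length at least $\Lambda$. Let $\alpha_j$ be its left end. Then
\begin{equation}\label{eq:start}
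\text{a long job $j$ that is on time starts before $\alpha_j$.}
\end{equation}

Fix a schedule of $S$ in EDD order and a window $W=(a,a+\ell]$. Let $S_W$ be the set of jobs of $S$ with due date in $W$. On each machine these jobs form a \emph{segment} that begins by time $a$. Let $\theta$ be the least due date of a job of $S_W$ that completes after $a$, and put $\theta=a+\ell$ if there is no such job. A long job $j\in S_W$ is \emph{movable} if $\alpha_j<\theta$.

\begin{lemma}\label{lem:round}
There is a set $E$ of at most $2m$ movable jobs such that, for every job set $G$, there are numbers $d'_j$ for $j\in S_W$ with the following properties.
\begin{itemize}
\item[(i)] If the segments are sorted by $d'$, with ties broken arbitrarily, every $j$ completes by $d'_j$.
\item[(ii)] If $j\in G$ or $j$ is not movable, then $d'_j=d_j$.
\item[(iii)] Every other job has $d'_j=\alpha_j$ or is \emph{pinned}. A pinned job lies in $E\setminus G$, satisfies $\alpha_j<d'_j\le d_j$, and completes exactly at $d'_j$ in every order as in~(i).
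\end{itemize}
\end{lemma}
\begin{proof}
Call a movable job $j$ \emph{critical} if it completes after $\alpha_j$. Let $E$ contain the first and the last critical job of each machine.

Suppose that these are distinct jobs $u$ and $v$ on some machine. Move all movable jobs between them directly in front of $u$. The rearranged part ends when $v$ starts, which is before $\alpha_v<\theta$ by~\eqref{eq:start}. Since $u$ completed after $\alpha_u\ge a$, it and all later jobs have due date at least $\theta$. So all jobs stay on time. A moved job $j$ now completes before $u$ starts, hence before $\alpha_u$. Originally $j$ started after $u$ had completed, so $\alpha_u<\alpha_j$ by~\eqref{eq:start}. Thus every movable job $j\notin E$ now completes by $\alpha_j$.

Set $d'_j=\alpha_j$ for movable jobs outside $E\cup G$, and $d'_j=d_j$ for all others. A segment that begins at time $x$ then satisfies
\begin{equation}\label{eq:edd}
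x+p(\{i\text{ in the segment}:d'_i\le y\})\le y\qquad\text{for all }y\ge a,
\end{equation}
which implies~(i). Now take the jobs $j\in E\setminus G$ one at a time. Lower $d'_j$ in unit steps as long as~\eqref{eq:edd} holds, but not below $\alpha_j$. If this stops at $y>\alpha_j$, then
\[
x+p_j+p(\{i\text{ in the segment}:d'_i<y\})\ge y.
\]
Lowering further due dates preserves this inequality. So $j$ cannot complete before $y$ in any order sorted by $d'$, and it is pinned.
\end{proof}

It will be important that $E$ does not depend on $G$.

\section{Improved Algorithm}\label{sec:algorithm}
We first develop a fast $(\max,+)$ product and use it to add many jobs to the dynamic program at once. Then we present and analyze the algorithm.

\subsection{Computation of Thin Products}
Alman and Vassilevska Williams~\cite{AV} preprocess an $N\times d$ and a $d\times N$ matrix in time $N^2/d^{\Omega(1)}$ so that single entries of their product can be computed quickly. We need the saving to be a full factor $d$, and we can afford a much smaller $d$ in return. For completeness we give their argument with these parameters.

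\begin{lemma}\label{lem:query}
For every $\eta>0$ there is a $\kappa$ such that the following holds for $N\ge d^\kappa$. Matrices $X\in\{0,1\}^{N\times d}$ and $Y\in\{0,1\}^{d\times N}$ can be preprocessed in time $\tO(N^2/d)$ so that any entry of $XY$ can be computed in time $\tO(d^\eta)$.
\end{lemma}
\begin{proof}
We use an identity of Sch\"onhage~\cite{Sch}. For $i\in\{1,2,3\}$ and $j\in\{1,2\}$ let $P_{ij}=(x_i+u_{ij})(y_j+v_{ij})$, where
\[
(u_{ij})=\begin{pmatrix}u_1&0\\u_2&0\\-u_1-u_2&0\end{pmatrix},\qquad
(v_{ij})=\begin{pmatrix}v_1&-v_1\\v_2&-v_2\\0&0\end{pmatrix}.
\]
Let $P_0=-(x_1+x_2+x_3)(y_1+y_2)$. These seven products sum to $u_1v_1+u_2v_2$.

By padding assume $d=2^\mu$. Let $k$ be a large constant, $\tau=\lceil\mu/k\rceil$, and $\nu=(6\cdot2^k+1)\mu$. Take the $\nu$-th tensor power. Its left variables are the words in $\{x_1,x_2,x_3,u_1,u_2\}^\nu$, and its right variables are the words in $\{y_1,y_2,v_1,v_2\}^\nu$. Each word $\pi$ of length $\nu$ over the seven indices gives a product $P_\pi=\bigotimes_cP_{\pi_c}$ of a left and a right linear form.

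For each set $Q$ of $\mu$ positions, let the left words with $u$-letters exactly on $Q$ hold a $3^{\nu-\mu}\times d$ matrix $X_Q$. Let the right words with $v$-letters exactly on $Q$ hold a $d\times2^{\nu-\mu}$ matrix $Y_Q$. All other variables are zero. Fix nonzero indices $(i_c,j_c)$ for $c\notin Q$, and sum $P_\pi$ over the $7^\mu$ words that have these indices outside $Q$. Every monomial of the sum has $u$- and $v$-letters on all of $Q$, so it vanishes unless its other letters are $x_{i_c}$ and $y_{j_c}$. The sum is therefore the entry of $X_QY_Q$ in row $(i_c)$ and column $(j_c)$.

Cut $XY$ into tiles of $\binom\nu\mu3^{\nu-\mu}$ rows and $2^{\nu-\mu}$ columns. Within a tile, distribute the rows of $X$ over the matrices $X_Q$, and let every $Y_Q$ consist of the tile's columns of $Y$. Left forms depend only on the rows of a tile and right forms only on its columns. All forms can thus be evaluated in time $N2^{O(\nu)}\le N^2/d$ if $\kappa$ is large.

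For each tile, each word $\pi$ with at most $\mu-\tau$ zeros, and each position $c$, we store a value $\Sigma(\pi,c)$. It is the sum of $P_{\pi'}$ over all $\pi'$ obtained by replacing the zeros of $\pi$ after position $c$ by arbitrary indices. We have $\Sigma(\pi,\nu)=P_\pi$, and every other value is a sum of at most seven stored values with position $c+1$. There are $n_z=\binom\nu z6^{\nu-z}$ words with $z$ zeros, and $n_{z-1}/n_z=6z/(\nu-z+1)\le2^{-k}$ for $z\le\mu$. So at most $2n_\mu2^{-k\tau}\le2n_\mu/d$ words are used. As a tile has $n_\mu$ entries, the preprocessing takes time $\tO(N^2/d)$.

For a query we split the $7^\mu$ words. Those with fewer than $\tau$ nonzero indices on $Q$ are evaluated directly. The others are grouped by the positions and values of their first $\tau$ nonzero indices on $Q$, and each group is one stored value. The number of terms is $\sum_{i\le\tau}\binom\mu i6^i\le(6ek)^\tau$, which is $O(d^\eta)$ for large $k$.
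\end{proof}

We turn this into a $(\max,+)$ product by standard means. Inequalities are reduced to equations as in~\cite{VW}, and the modulus is built deterministically as in~\cite{CH,FKP}.

\begin{lemma}\label{lem:thin}
For every $\eta>0$ there is a $\gamma\in(0,1]$ such that the following holds for $t\le\min\{N,N'\}^\gamma$. The $(\max,+)$ product of an $N'\times N$ matrix $F$ and an $N\times t$ matrix $A$ over $\mathbb Z\cup\{-\infty\}$ can be computed, with witnesses, in time $\tO(N'Nt^\eta)$. Here $\tO$ also hides factors polynomial in the bit length of the entries.
\end{lemma}
\begin{proof}
Replace $-\infty$ by a very negative number and shift, so that all entries are nonnegative. Let $\sigma$ bound the bit length of all sums and differences below. If $t\le\sigma$, the naive algorithm suffices, so assume $t>\sigma$.

By binary search it suffices, given thresholds $e[u,c]\ge0$, to find for every $(u,c)$ an $x$ with $F[u,x]+A[x,c]>e[u,c]$ if there is one. For nonnegative integers $f,a,e$ let $\Delta_i=\lfloor f/2^i\rfloor+\lfloor a/2^i\rfloor-\lfloor e/2^i\rfloor$. If $\Delta_i\ge1$ for some $i$, then $f+a>e$. Conversely, if $f+a>e$, the last positive $\Delta_i$ is $1$ or $2$, because $\Delta_i\le2\Delta_{i+1}+2$. So it suffices to solve $O(\sigma^2)$ instances in which we look for the equation $F[u,x]+A[x,c]=e[u,c]$.

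Cover $F$ by squares of side $s=\lfloor\min\{N,N'\}/t^2\rfloor$ and treat them in turn. A pair $(u,c)$ is \emph{open} if no earlier square solved it. A \emph{match} modulo $M$ is a triple $(u,x,c)$ with $(u,x)$ in the square and $(u,c)$ open that satisfies the equation modulo $M$. For each residue $\rho$ define $0/1$ matrices with inner dimension $tM$ by
\[
X_\rho[u,(c,z)]=[(u,c)\text{ is open and }e[u,c]\equiv\rho+z],\qquad Y[(c,z),x]=[A[x,c]\equiv z].
\]
The number of matches containing $(u,x)$ is $(X_\rho Y)[u,x]$ for $\rho\equiv F[u,x]$. We will have $M\le t^{O(1/\eta)}$. If $\gamma$ is small enough, Lemma~\ref{lem:query} therefore yields all $s^2$ counts in time $\tO(s^2t^{\eta/2})$.

Start with $M=1$. In each of $\lceil4/\eta\rceil$ rounds, try the first $\lceil\sigma t^{\eta/2}\rceil$ primes and multiply $M$ by the one that leaves the fewest matches. Call a match \emph{false} if the equation fails over the integers. A false match survives for at most $\sigma$ of the primes, so each round divides the number of false matches by at least $t^{\eta/2}$. At the end, at most $s^2/t$ remain.

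Finally, test all $t$ columns for every $(u,x)$ with a positive count. False matches cost $O(s^2)$ per square. Each pair $(u,c)$ has true matches in at most one square, so these cost $O(N't\cdot s\cdot t)=O(N'N)$ in total.
\end{proof}

\subsection{Adding Many Jobs at Once}
A \emph{table} $T$ assigns an integer or $-\infty$ to each load vector in $\{0,\dots,D\}^m$. To \emph{add} a job set $Z$ to $T$ means to compute a table $T'$ in which every finite entry $T'[\bm y]$ has the form $T[\bm x]+w(Z')$. Here $Z'\subseteq Z$ is a set that can be distributed over the machines so that the loads grow from $\bm x$ to $\bm y$. Due dates are ignored. The addition is \emph{complete up to $h$} if $T'[\bm y]$ is at least every such value with $|Z'|\le h$.

Let $\Pi(h)$ consist of the first $h^2\lceil\log_2(n+1)\rceil$ primes, each of which is $\tO(h^2)$. Any $h$ job indices are distinct modulo some prime in $\Pi(h)$, because the product of their differences has fewer than $|\Pi(h)|$ prime factors.

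\begin{lemma}\label{lem:batch}
There is a constant $\delta\in(0,1]$ for which the following holds.
\begin{itemize}
\item[(a)] If all sizes in $Z$ are at most $p\le D$, then $Z$ can be added completely up to $h$ in time $\tO(h^4(|Z|+D^mp^{1-\delta}))$.
\item[(b)] If all sizes in $Z$ are equal, then $Z$ can be added completely up to $|Z|$ in time $\tO(|Z|+D^m)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) For each prime in $\Pi(h)$, start from $T$ and add at most one job from each residue class of indices. Take the maximum of the resulting tables. This is complete up to $h$ and involves $\tO(h^4)$ classes.

Adding one job of a class to one machine is a $(\max,+)$ convolution along one coordinate. For $p$ consecutive output loads, it is the product of a $(D+1)^{m-1}\times2p$ matrix and a $2p\times p$ matrix. Let $2\delta$ be the constant $\gamma$ of Lemma~\ref{lem:thin} for $\eta=1/2$. Since $m\ge2$, we can apply that lemma to groups of $\lfloor p^{2\delta}\rfloor$ columns. One convolution then takes time $\tO(D^mp^{1-\delta})$.

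(b) If $c\le mD$ jobs are used, they may be taken to be the $c$ heaviest. Try $O(\log D)$ values of $R$ so that one satisfies $c-c/m\le R\le c$. Some machine gets at least $c-R$ jobs, so it may take those of ranks $R+1,\dots,c$. For each choice of this machine, and for all $c$ at once, this is a convolution with a concave sequence on each residue class of its load. That takes linear time~\cite{SMAWK,AT}.

Pack the first $R$ jobs into $O(\log D)$ bundles, each with at most $1+\lfloor s/m\rfloor$ jobs, where $s$ counts the jobs in earlier bundles. Any $m$ demands with sum $R$ can be met by whole bundles. Indeed, hand out the bundles in reverse order, each to the largest remaining demand, which is at least $\lceil(s+1)/m\rceil=1+\lfloor s/m\rfloor$. So it suffices to add each bundle like a single job.
\end{proof}

\subsection{The Algorithm}
\paragraph{Parameters.}
Let $c=\lceil13/\delta\rceil(48m)^{2m+1}$ and $\eta=1/(16c)$, and take $\gamma$ from Lemma~\ref{lem:thin} for this $\eta$. Let $b_0$ be the largest power of two with $b_0^{7c}\le D^{\min\{\gamma,\delta\}}$. If $b_0=1$, then $D$ is bounded by a constant and the Lawler--Moore algorithm suffices. Otherwise set
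\[
\Lambda=b_0^c,\qquad\ell=D/\Lambda,\qquad b_g=b_0^{(48m)^g}\quad(0\le g\le2m+1).
\]
For all these $g$ we have
\begin{equation}\label{eq:param}
b_g^{13}\le\Lambda^\delta,\qquad\Lambda^7\le D^{\min\{\gamma,\delta\}},\qquad\Lambda^{4\eta}\le b_g^{1/4}.
\end{equation}

We start with the table whose only finite entry is $T[\bm0]=0$ and process the windows from left to right. For a window $W=(a,a+\ell]$ we run $\textsc{Solve}(W,\emptyset,T)$, shown in Algorithm~\ref{alg:solve}, once for each $g\in\{0,\dots,2m\}$. The new table is the entrywise maximum of the results. The output is the largest entry of the last table. For the description we fix $W$ and $g$, and write $b=b_{g+1}$ and $G=G_b$.

\paragraph{Reservations.}
Let $B\subseteq W$ be a block of length at least $\Lambda$. Let $Z(B)$ be the set of long jobs outside $G$ with home $B$. Let $J(B)$ be the set of jobs with due date in $B$ that lie in no $Z(B')$ with $B'\supsetneq B$. If $|B|>\Lambda$ and $B$ has halves $B_1,B_2$, then $J(B)$ is the disjoint union of $Z(B)$, $J(B_1)$, and $J(B_2)$.

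A \emph{reservation} for $B$ is either empty, or is given by a prime $\pi\in\Pi(h_{b_g})$ and some distinct residues $\rho$. It then consists of the \emph{reserved sets}
\[
\{j\in Z(B)\setminus G_{b_g}:j\equiv\rho\pmod\pi\}.
\]
A call receives a list $\cR$ of at most $2m$ sets reserved in larger blocks. At most one job of each set may be used. To record this, the tables are also indexed by one flag per set, initially unset. For a set $R$ reserved in $B$, we tabulate for all $p\le D$ and $y\in B$ the largest weight $w_R(p,y)$ of a job in $R$ with size $p$ and due date at least $y$. It is $-\infty$ if there is no such job.

\paragraph{Events.}
The \emph{events} of $B$ are the jobs $j\in J(B)$, at time $d_j$, and the pairs $(R,y)$ with $R\in\cR$ and $y\in B$, at time $y$. We sort them by time. A \emph{plain step} is a Lawler--Moore update for one event. For a job, it may append the job to any machine on which it is on time. For $(R,y)$ with unset flag, it may raise one load from $x$ to exactly $y$, gain $w_R(y-x,y)$, and set the flag. As in~\cite{JSW}, the updates of a step are collected first and then applied in place.

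\begin{algorithm}[t]
\caption{$\textsc{Solve}(B,\cR,T)$ for a block $B\subseteq W=(a,a+\ell]$ with left end $\alpha$}\label{alg:solve}
\begin{algorithmic}[1]
\State\label{l:plain} Starting from the entries of $T$ with some load greater than $a$, do plain steps for all events of $B$, using only admissible pairs for job events. Call the result $T_{\mathrm{out}}$.
\For{each reservation $\cR'$ for $B$ with $|\cR|+|\cR'|\le2m$}\label{l:loop}
\State\label{l:batch} Add $Z(B)\setminus\bigcup\cR'$ to $T$, completely up to $h_b$. Call the result $T'$.
\State Delete from $T'$ all entries with a load greater than $\alpha$.
\If{$|B|>\Lambda$}
\State $T'\gets\textsc{Solve}(B_2,\cR\cup\cR',\textsc{Solve}(B_1,\cR\cup\cR',T'))$
\Else
\State $T'\gets\textsc{Leaf}(B,\cR\cup\cR',T')$
\EndIf
\State Maximize $T'$ over the flags of $\cR'$ and set $T_{\mathrm{out}}\gets\max\{T_{\mathrm{out}},T'\}$.
\EndFor
\State\Return $T_{\mathrm{out}}$
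\end{algorithmic}
\end{algorithm}

\paragraph{Leaves.}
The procedure \textsc{Leaf} handles the events of $B=(\alpha,\alpha+\Lambda]$ other than the jobs of $Z(B)$. Call the short jobs outside $G$ \emph{light}. The remaining events, which are jobs of $G$ and pairs $(R,y)$, are \emph{special}. Cut the sorted events into \emph{runs} of $\Lambda^2$ events, the last run possibly shorter. The light jobs of a run have total size at most $\Lambda^3$.

A load vector is \emph{low} if all loads are at most $\alpha-2\Lambda^3$, and \emph{high} otherwise. No load exceeds $\alpha+\Lambda$, so there are only $O(\Lambda^3D^{m-1})$ high vectors. Tables of high vectors are stored in arrays of this size.

We process the runs in order. Consider a run with input table $T$ and special events $e_1,\dots,e_s$. Let $T_0$ be the low part of $T$, and let $T_i$ be the low part of the result of a plain step for $e_i$ on $T_{i-1}$. Note that $T_i=T_{i-1}$ if $e_i$ is a pair. The output of the run is the maximum of the following tables.
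\begin{itemize}
\item[(A)] Start from the high part of $T$ and do plain steps for the whole run.
\item[(B)] Add the light jobs of the run to $T_s$. Use Lemma~\ref{lem:batch}(b) for each size up to $b$, and Lemma~\ref{lem:batch}(a) with $h=h_b$ for the other light jobs.
\item[(C)] Do the following for every machine $r$ and every $e_i$, whose time we denote by $y$. First append $e_i$ to machine $r$ in $T_{i-1}$, keeping only new loads in $(\alpha-2\Lambda^3,y]$. For a pair $(R,y)$ with unset flag, this means appending any job of $R$ with due date at least $y$ and setting the flag. Next add the light jobs of the run that precede $e_i$ one at a time, keeping the load of $r$ at most $y$. On machine $r$ they are inserted in front of $e_i$. Finally do plain steps for the events of the run after $e_i$.
\end{itemize}

\begin{lemma}\label{lem:correct}
The algorithm outputs $w(S)$.
\end{lemma}
\begin{proof}
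Every finite entry that we keep is the weight of a schedule with the given loads. No job is used twice: the recursion partitions the jobs, and the flags allow only one job per reserved set. Plain steps check the due dates. Jobs from line~\ref{l:batch} complete by $\alpha$. Light jobs added in (B), or in the second part of (C), follow a low vector and so complete by $\alpha-\Lambda^3$. The job $e_i$ in (C) completes by $y$. Hence the output is at most $w(S)$.

For the converse, fix the EDD schedule of $S$. It suffices to find, for each window $W$, a computation path that adds the jobs of $S_W$ to their machines. Take $E$ from Lemma~\ref{lem:round}. The $2m+1$ sets $G_{b_g}\setminus G_{b_{g+1}}$ are disjoint, so one of them avoids $E$. Fix this $g$ and apply Lemma~\ref{lem:round} with $G=G_b$. Then no pinned job lies in $G_{b_g}$.

In a block $B$ with left end $\alpha\ge\theta$, the path takes line~\ref{l:plain}. If $\alpha<\theta$, it takes line~\ref{l:loop} with the following reservation. By Lemma~\ref{lem:sparse}(a), the set $(S\cap Z(B))\setminus G_{b_g}$ has at most $h_{b_g}$ jobs, so some prime in $\Pi(h_{b_g})$ separates them. We reserve the residue classes of the pinned jobs with home $B$. Each reserved set then contains exactly one job of $S$, and at most $2m$ sets are reserved overall.

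On this path a pinned job $j\in R$ is offered at the event $(R,d'_j)$. The event may use a heavier job of the same size instead, which only helps. Every other movable job outside $G$ is offered in line~\ref{l:batch} for its home, that is, at time $\alpha_j=d'_j$. All remaining jobs of $S_W$ are offered at time $d_j=d'_j$. So the jobs are offered in an order sorted by $d'$. By Lemma~\ref{lem:round}, this order defines a schedule of $S$. We check that each step can follow it.

\emph{Line~\ref{l:batch}.} The jobs to be added complete by $\alpha$, and there are at most $h_b$ of them by Lemma~\ref{lem:sparse}(a).

\emph{Line~\ref{l:plain}.} Here $\theta\le\alpha<a+\ell$, and all jobs of $S$ with due date at most $\theta$ have already been placed. By the definition of $\theta$, some load exceeds $a$. All pairs are admissible by Lemma~\ref{lem:cand}, and pinned jobs complete exactly at the time of their event.

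\emph{A run of a leaf.} If the run starts with a high vector, (A) follows the schedule. Otherwise consider the loads obtained by omitting the light jobs of the run. A pinned job makes these loads high, because it completes after $\alpha$ and we omitted at most $\Lambda^3$. If they first become high at $e_i$, then (C) for $e_i$ follows the schedule. If they stay low, then $T_s$ accounts for all special events, and the light jobs complete by $\alpha-\Lambda^3\le\alpha-\Lambda$. By Lemma~\ref{lem:sparse}(b), at most $h_b$ of them have size greater than $b$. So (B) follows the schedule.
\end{proof}

\begin{lemma}\label{lem:time}
The algorithm takes $\tO(n+D^{m+1}b_0^{-1/4})$ time and $\tO(n+D^m)$ space.
\end{lemma}
\begin{proof}
Fix $g$. There are $\tO(h_{b_g}^4)$ choices for a reserved set, including its level in the recursion. So each block is processed, with or without its own reservation, for only
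\[
\tO(h_{b_g}^{8m})=\tO(b_g^{24m})=\tO(b^{1/2})
\]
lists. We bound the cost for one list per block, summed over all $O(D/\Lambda)$ blocks of all windows. Copying tables and tabulating $w_R$ cost $\tO(D^{m+1}/\Lambda)$.

\emph{Line~\ref{l:plain}.} Consider appending job $j$ to machine $r$ with completion time $C$. If another machine has load in $W$, there are $O(\ell D^{m-2})$ choices of the other loads for each of the $\tO(D^2)$ admissible pairs. Otherwise $r$ itself had load greater than $a$, so $p_j\le\ell$ and $d_j-C\le\ell$. By Lemma~\ref{lem:cand} there are $\tO(D\ell)$ such pairs, each with $O(D^{m-1})$ choices of the other loads. Each of the $\tO(D)$ events $(R,y)$ costs $O(\ell D^{m-1})$. The total is $\tO(\ell D^m)=\tO(D^{m+1}/\Lambda)$.

\emph{Line~\ref{l:batch}.} For $|B|<\ell$, the sizes in $Z(B)$ are at most $2|B|$. For the $\Lambda$ windows they are at most $D$. Lemma~\ref{lem:batch}(a) gives a total of
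\[
\tO\bigl(b^{12}(D^2+D^{m+1}\Lambda^{-\delta}+\Lambda D^{m+1-\delta})\bigr).
\]

\emph{Leaves.} There are $\tO(D\Lambda)$ short jobs and $\tO(D)$ special events, hence $\tO(D/\Lambda)$ runs. Updating the tables $T_i$ costs $O(|G|D^m)=\tO(D^{m+1}/b)$. Part (B) costs $\tO(D^m(b+b^{12}\Lambda^{1-\delta}))$ per run. Parts (A) and (C) perform $O(\Lambda^4)$ steps on high vectors per run, which cost $\tO(\Lambda^6D^m)$ in total. This does not yet include the first step of (C) for pairs. By~\eqref{eq:param}, all costs so far add up to $\tO(D^{m+1}/b)$.

For the pairs, note that $T_i$ changes only at jobs of $G$. The runs therefore split into $\tO(D/b)$ stretches on which $T_i$ is constant. Fix a stretch, a set $R$, the flags, and a machine $r$. Let $x$ denote the load of $r$ and $\bm u$ the other loads. We need
\[
\max_x\bigl(T_i[\bm u,x]+w_R(z-x,y)\bigr)\qquad\text{for all $\bm u$, all $y\in B$, and all }z\in(\alpha-2\Lambda^3,y].
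\]
This is a $(\max,+)$ product with $(D+1)^{m-1}$ rows, inner dimension $D+1$, and at most $3\Lambda^4\le D^\gamma$ columns $(y,z)$. By Lemma~\ref{lem:thin} and~\eqref{eq:param} it costs $\tO(D^mb^{1/4})$. All stretches together cost $\tO(D^{m+1}b^{-3/4})$.

Multiplying by the $\tO(b^{1/2})$ lists gives $\tO(D^{m+1}b^{-1/4})$, and $b\ge b_0$. The recursion has depth $O(\log D)$ and keeps $O(1)$ tables per level. Each product uses $\tO(D^m)$ space.
\end{proof}

\subsection{Finding an Optimal Schedule}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The optimal value is $\sum_jw_j-w(S)$. Lemmas~\ref{lem:correct} and~\ref{lem:time} give the claimed bounds with $\varepsilon_m=\min\{\gamma,\delta\}/(28c)$.

To obtain a schedule we use back links as in~\cite{JSW}. Whenever an entry is written, we record its predecessor, the machine, and the job or range of equal-size jobs that was added. Products and concave convolutions provide this information through their witnesses. The number of records is bounded by the running time. Following the links from the best final entry gives an optimal set with a feasible assignment to machines. Each machine runs its jobs in EDD order, and the tardy jobs come last.
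\end{proof}

\section{Lower Bound}\label{sec:lower}
We reduce from an auxiliary \emph{path problem}. We are given $m$ directed graphs with layers $0,\dots,s$ and at most $N'$ vertices per layer. Arcs lead from one layer to the next and have nonnegative integer weights. In each graph, layer $0$ is a single source with exactly one outgoing arc, and layer $s$ is a single sink. Some other vertices are \emph{marked}. We must choose a source--sink path in each graph so that in every layer at most one path visits a marked vertex. The goal is to maximize the total weight.

In the reduction, time is worth less the later it is, similarly to~\cite{ABHS}. Machines communicate by competing for jobs, as in~\cite{BDW}.

\begin{lemma}\label{lem:paths}
The path problem reduces in near-linear time to $\prob$ with $d_{\max}=O(sN')$, one job per arc, and at most one job per layer.
\end{lemma}
\begin{proof}
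Let $\Gamma=2mN'+2$ and $H=s\Gamma+2$. For $0<i<s$, give the vertices $v$ in layer $i$ of all graphs distinct times $t_v\in i\Gamma+\{2,4,\dots,2mN'\}$. Sources have time $0$ and sinks have time $H$. Put $t_v^+=t_v+1$ if $v$ is marked and $t_v^+=t_v$ otherwise. Let $\phi$ equal $s+1-i$ on $(i\Gamma,(i+1)\Gamma]$, and let $M$ exceed the total arc weight. We create two kinds of jobs.
\begin{itemize}
\item An arc $uv$ gives a job of size $t_v-t_u^+$, due date $t_v$, and weight $M\int_{t_u^+}^{t_v}\phi+w(uv)$.
\item A layer $0<i<s$ gives a \emph{token} of size $1$, due date $(i+1)\Gamma$, and weight $M(s+1-i)$.
\end{itemize}
Ignore the terms $w(uv)$ for the moment. Since $\phi$ is nonincreasing, an on-time job earns at most $M$ times the integral of $\phi$ over its execution interval. An arc job attains this bound only if it completes exactly at its due date, because $(t_u^+,t_v)$ contains a jump of $\phi$. Token $i$ attains it only inside $(i\Gamma,(i+1)\Gamma]$. So the total is a multiple of $M$ and at most $mM\int_0^H\phi$. Equality holds exactly if jobs placed in this way fill $[0,H]$ on every machine.

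In such a schedule the $m$ machines begin with the $m$ source arcs. A machine that reaches an unmarked inner vertex $v$ must continue with an arc out of $v$, since a token would lead to a time at which no other job can start. At a marked vertex it must run the token and then an arc out of $v$. These schedules thus correspond exactly to the solutions of the path problem. By the choice of $M$, an optimal schedule gives an optimal solution whenever a solution exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Shift the edge weights so that they are nonnegative. View each layered graph as a nondeterministic process whose vertices are its memory states. Two processes can test two stored bits for equality in two layers. In the first layer we mark the states with bit $1$ in one process and with bit $0$ in the other. In the second layer we do the opposite. Two stored vertices of the input graph can thus be compared in $O(\log N)$ layers. A process \emph{collects} edges by putting their weight on an arc, and the arc is omitted if one of the edges is missing.

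For a triangle, both processes guess a vertex and test equality. The first then walks along three edges and collects them, storing only its current vertex. Finally they test equality again. This gives $n=O(N^2)$ and $d_{\max}=O(N\log N)$.

For a clique, process $r$ guesses an $h$-tuple $V_r$ of vertices and collects the edges inside it. For all $r<r'\le m$ and each vertex of $V_{r'}$, process $r$ guesses a copy of the vertex, tests equality, collects the edges between the copy and $V_r$, and forgets the copy. Next, process $m$ replaces $V_m$ by a new tuple $V_{m+1}$ in a single layer. In doing so it collects the edges inside $V_{m+1}$ and those between $V_m$ and $V_{m+1}$. Each process $r<m$ then collects the edges between $V_r$ and $V_{m+1}$ as before. There are $O(\log N)$ layers with at most $N^{h+1}$ states each, and $\tO(N^{2h})$ arcs. Lemma~\ref{lem:paths} gives the claim.
\end{proof}

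\section{Conclusion}\label{sec:conclusion}
For every $m\ge2$, the best exponent of $d_{\max}$ that can be combined with near-linear dependence on $n$ is strictly smaller than $m+1$. We have not determined this exponent. The SETH lower bound is $m$~\cite{BDW}, and by Theorem~\ref{thm:lower}, matching it for $m=2$ would give a near-quadratic algorithm for maximum-weight triangle.

A more modest goal is a saving that does not depend on $m$. In our algorithm the dependence comes only from reserving up to $2m$ jobs at the same time. Our results also leave open the question of~\cite{JSW} whether one machine admits the running time $\tO(n+d_{\max}p_{\max})$.

\end{document}
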